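\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Iso}{\operatorname{Isom}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Rigid lifts of quotient graphs via independent transversals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A symmetric bar-joint framework is encoded by a quotient multigraph whose edges are labelled by group elements. Dewar, Grasegger, Kastis and Nixon proved that multigraphs satisfying the natural counting conditions can be labelled so that the lift is symmetrically rigid. Their result covers the non-trivial point groups of the plane and, in every dimension, sufficiently dense point groups and several groups containing translations. We give a short, self-contained proof of all of these cases. We put every label on every edge at once, solve the resulting linear equations, and use Rado's transversal theorem to keep one label per edge. The same argument applies to explicit finite groups in every dimension, and it confirms a conjecture of those authors on groups containing translations.
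\end{abstract}

\section{Introduction}

A bar-joint \emph{framework} in $\R^d$ consists of a graph and a position in $\R^d$ for each of its vertices. It is \emph{infinitesimally rigid} if every assignment of velocities to the vertices that preserves the edge lengths to first order comes from a motion of the whole space. For generic positions in the plane this is decided by counting edges \cite{PG,Laman}. No such description is known when $d\geq 3$.

In \emph{forced symmetric rigidity} the framework is invariant under a group $\Gamma$ of isometries, and only symmetric velocities are considered. The covering graph is then recorded by its quotient multigraph, with an element of $\Gamma$, called a \emph{gain}, on each edge \cite{SW}. The rigid gain graphs have been characterised for many groups in the plane, see for instance \cite{JKT,MT}, but higher dimensions are again out of reach.

A more tractable problem is to fix the multigraph and ask whether \emph{some} choice of gains is rigid. For translation groups this was answered by Whiteley \cite{Whiteley} when the lattice is fixed, and by Borcea and Streinu \cite{BS} when it may deform. Dewar, Grasegger, Kastis and Nixon \cite{DGKN} took up the problem for other groups. They showed that every $(d,0)$-tight multigraph has a rigid choice of gains when $\Gamma$ is a dense, or sufficiently dense, subgroup of $O(d)$. They also proved corresponding results for groups containing translations and for all non-trivial subgroups of $O(2)$. In each case they construct the gains. In the plane they use the recursive constructions of Fekete and Szeg\H{o} \cite{FS}, two refinements of these, and geometric extension lemmas from \cite{JKT}. In higher dimensions they decompose the multigraph into spanning subgraphs, and for dense groups they then approximate a model matrix using carefully chosen rotations and reflections.

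In this article we prove all of these existence results without constructing the gains. Each edge offers one linear constraint for each element of $\Gamma$, and we need to pick one constraint per edge so that the chosen constraints are independent. Rado's theorem \cite{Rado} reduces this to imposing \emph{all} the constraints of a set of edges simultaneously, and that system is easy to solve. For a dense point group, the constraints of a single edge already force both of its ends to be stationary. No recursive construction, graph decomposition or perturbation of the rigidity matrix is needed. We include the short proof of Rado's theorem.

Choosing one vector from each of a family of subspaces is a familiar device. It was developed by Lov\'asz \cite{Lovasz}, applied to rigidity by Lov\'asz and Yemini \cite{LY}, and applied to gain graphs by Tanigawa \cite{Tanigawa}. There the vectors are chosen generically and the gains, if any, are given in advance. Here it is the gain that is chosen, possibly from a finite group, and we are not aware of an earlier use of Rado's theorem for this purpose.

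The argument gives somewhat more than \cite{DGKN}. The density required of a point group does not depend on the multigraph, and it can be replaced by a linear condition that many finite groups satisfy. For groups containing translations we remove a connectivity hypothesis, as conjectured in \cite[Section~5.2]{DGKN}. The last section of \cite{DGKN} concerns a separate question, the probability that random gains are rigid, which we do not consider. Numbered references to \cite{DGKN} follow its arXiv version of February 2022.

The article is organised as follows. Section~\ref{sec:back} fixes notation and proves the lemma that selects the gains. Section~\ref{sec:high} applies it in arbitrary dimension and contains the main result, Theorem~\ref{t:full}. Sections~\ref{sec:rot} and~\ref{sec:dih} deal with the point groups of the plane.

\section{Symmetric frameworks and the choice of gains}\label{sec:back}

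Throughout, $G=(V,E)$ is a finite multigraph, possibly with loops. We orient the edges arbitrarily and write $e=(v,w)$. For $F\subseteq E$, let $V(F)$ be the set of ends of edges in $F$. We call $F$ \emph{connected} if the multigraph $(V(F),F)$ is connected. For $0\leq k\leq d$, the multigraph $G$ is \emph{$(d,k)$-tight} if $|E|=d|V|-k$ and every non-empty $X\subseteq V$ induces at most $d|X|-k$ edges.\footnote{This is the usual convention, and the one required by the construction and decomposition theorems applied in \cite{DGKN}. The definition printed there mentions only sets with $|X|\geq d$. Smaller sets have to be included, since otherwise a multigraph on $d\geq 2$ vertices could consist of loops at a single vertex.}

Let $\Gamma\leq\Iso(\R^d)$, and write $\gamma_\ell$ for the linear part of $\gamma\in\Gamma$. A map $\phi:E\to\Gamma$ assigns \emph{gains} to the edges, and an edge traversed backwards receives the inverse gain. We call $\phi$ a \emph{gain map} if no loop has gain $1$ and parallel edges, traversed in the same direction, have different gains. The \emph{covering graph} has vertex set $V\times\Gamma$, and it joins $(v,g)$ to $(w,g\phi(e))$ for all $e=(v,w)\in E$ and $g\in\Gamma$.

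A \emph{placement} $p:V\to\R^d$ puts the vertex $(v,g)$ at $gp(v)$, and a map $u:V\to\R^d$ gives it the velocity $g_\ell u(v)$. These velocities preserve the lengths of the edges above $e=(v,w)$ to first order exactly when $r_{e,\phi(e)}(u)=0$, where
\begin{equation}\label{eq:row}
r_{e,\gamma}(u):=\bigl(p(v)-\gamma p(w)\bigr)\cdot\bigl(u(v)-\gamma_\ell u(w)\bigr).
\end{equation}
The linear forms $r_{e,\phi(e)}$ are the rows of the orbit rigidity matrix \cite{SW}. Note that $r_{e,\gamma}$ does not change if we reverse $e$ and invert $\gamma$.

\begin{definition}
A map $u:V\to\R^d$ is a \emph{flex} of $(G,\phi,p)$ if $r_{e,\phi(e)}(u)=0$ for all $e\in E$. It is \emph{trivial} if there are a skew-symmetric matrix $T$ and a vector $z$ such that $g_\ell u(v)=Tgp(v)+z$ for all $v\in V$ and $g\in\Gamma$. The pair $(G,\phi)$ is \emph{$\Gamma$-symmetrically rigid} if, for some placement $p$, every flex is trivial. In this case $\phi$ is a \emph{rigid gain map}.
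\end{definition}

We need two kinds of trivial flex. One is a constant map whose value is fixed by every $\gamma_\ell$. The other, for $\Gamma\leq SO(2)$, is $u=Jp$, where $J$ is the quarter-turn.

Our only tool is the following theorem of Rado \cite{Rado}. The proof is the standard deletion argument, see \cite{Welsh}.

\begin{theorem}[Rado]\label{t:rado}
Let $(S_e)_{e\in E}$ be a finite family of subsets of a finite-dimensional vector space. Suppose that, for every $F\subseteq E$, the span of $\bigcup_{e\in F}S_e$ has dimension at least $|F|$. Then there are linearly independent vectors $(s_e)_{e\in E}$ with $s_e\in S_e$.
\end{theorem}

\begin{proof}
Replace each $S_e$ by a finite subset with the same span, and then delete elements for as long as the hypothesis remains true. It suffices to show that each $S_e$ is now a singleton. Suppose that $S_f$ contains distinct elements $s_1,s_2$. Since $s_i$ cannot be deleted, there is a set $F_i\subseteq E\setminus\{f\}$ such that the span $U_i$ of $(S_f\setminus\{s_i\})\cup\bigcup_{e\in F_i}S_e$ has dimension at most $|F_i|$. Now $U_1+U_2$ contains $S_e$ for all $e\in F_1\cup F_2\cup\{f\}$, and $U_1\cap U_2$ contains $S_e$ for all $e\in F_1\cap F_2$. Hence
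\[
|F_1|+|F_2|\geq\dim(U_1+U_2)+\dim(U_1\cap U_2)\geq|F_1\cup F_2|+1+|F_1\cap F_2|,
\]
a contradiction.
\end{proof}

Given a placement $p$ and a set $F\subseteq E$, we impose every gain on every edge of $F$ and define
\[
K_p(F):=\{u:V(F)\to\R^d \;:\; r_{e,\gamma}(u)=0\text{ for all }e\in F\text{ and all }\gamma\in\Gamma\}.
\]
This space does not depend on the orientation of the edges.

\begin{lemma}\label{l:select}
Let $\Gamma\leq\Iso(\R^d)$ and let $G$ be $(d,k)$-tight. Suppose that for each non-empty connected $F\subseteq E$ there is a placement $p$ with
\begin{equation}\label{eq:count}
\dim K_p(F)\leq d|V(F)|-|F|,
\end{equation}
which holds in particular if $\dim K_p(F)\leq k$. Then there is a gain map $\phi:E\to\Gamma$ such that, for almost every placement $p$, the space of flexes of $(G,\phi,p)$ has dimension $k$.
\end{lemma}

\begin{proof}
Let $S_e=\{r_{e,\gamma}:\gamma\in\Gamma\}$. Inequality \eqref{eq:count} says that $\bigcup_{e\in F}S_e$ contains $|F|$ independent forms. Their independence is witnessed by a minor, which is a polynomial in $p$, so it holds for almost every $p$. Thus a single placement serves for all connected $F$. It then serves for all $F$, because different components involve disjoint sets of variables.

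By Theorem~\ref{t:rado} there is a map $\phi:E\to\Gamma$ such that the forms $r_{e,\phi(e)}$ are independent at this placement, and hence at almost every placement. Their common kernel then has dimension $d|V|-|E|=k$. Finally, $\phi$ is a gain map, since a loop with gain $1$ would give the zero form, and parallel edges with equal gains would give equal forms.
\end{proof}

When $k=0$ the gain map of Lemma~\ref{l:select} is rigid. When $k>0$ it is rigid as soon as almost every placement has $k$ independent trivial flexes.

From now on, whenever an edge $e=(v,w)$ is under discussion, we abbreviate
\[
x=p(v),\qquad y=p(w),\qquad a=u(v),\qquad b=u(w).
\]

\section{Symmetry groups in arbitrary dimension}\label{sec:high}

\subsection{Point groups}

Give $\R^{d\times d}$ the inner product $\langle A,B\rangle=\sum_{i,j}A_{ij}B_{ij}$. For $\gamma\in O(d)$ we have $\gamma y\cdot\gamma b=y\cdot b$, so expanding \eqref{eq:row} gives
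\begin{equation}\label{eq:affine}
r_{e,\gamma}(u)=(x\cdot a+y\cdot b)-\langle ay^{\top}+xb^{\top},\gamma\rangle .
\end{equation}
The key observation is that this is an affine function of the matrix $\gamma$.

\begin{definition}
A group $\Gamma\leq O(d)$ is \emph{full} if it lies in no affine hyperplane of $\R^{d\times d}$. Equivalently, if $\langle M,\gamma\rangle=c$ for all $\gamma\in\Gamma$, then $M=0$ and $c=0$.
\end{definition}

We say that $\Gamma$ is \emph{$\varepsilon$-dense} if every element of $O(d)$ is at distance less than $\varepsilon$ from some element of $\Gamma$. We measure distance in the operator norm. Another norm would only change the constant $1$ below.

\begin{lemma}\label{l:dense}
Every $1$-dense subgroup of $O(d)$ is full.
\end{lemma}

\begin{proof}
Suppose that $M\neq0$ and $\langle M,\gamma\rangle=c$ for all $\gamma\in\Gamma$. Changing signs if necessary, assume $c\leq0$. Take a singular value decomposition $M=\sum_i s_if_ig_i^{\top}$, with $s_i\geq0$ and orthonormal bases $(f_i)$ and $(g_i)$. Some $\gamma\in\Gamma$ is at distance less than $1$ from the orthogonal map $g_i\mapsto f_i$. Then $f_i\cdot\gamma g_i>0$ for all $i$, so $c=\sum_i s_i\,f_i\cdot\gamma g_i>0$, a contradiction.
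\end{proof}

The next theorem contains \cite[Theorems 5.5 and 5.7]{DGKN}.

\begin{theorem}\label{t:full}
Let $\Gamma\leq O(d)$ be full, for instance dense or $1$-dense. Then every $(d,0)$-tight multigraph has a rigid gain map $\phi:E\to\Gamma$.
\end{theorem}

\begin{proof}
Choose $p$ so that the norms $\|p(v)\|$ are non-zero and distinct. Let $F\subseteq E$, let $u\in K_p(F)$, and let $e=(v,w)\in F$. Since $\Gamma$ is full, \eqref{eq:affine} gives
\[
ay^{\top}+xb^{\top}=0\qquad\text{and}\qquad x\cdot a+y\cdot b=0.
\]
As $x,y\neq0$, the first equation forces $a=tx$ and $b=-ty$ for some $t\in\R$. If $v\neq w$, the second equation reads $t(\|x\|^2-\|y\|^2)=0$, so $t=0$. If $v=w$, then $tx=a=b=-tx$, and again $t=0$. Thus $u$ vanishes at both ends of every edge of $F$. Hence $K_p(F)=\{0\}$, and Lemma~\ref{l:select} completes the proof.
\end{proof}

It is asked in \cite[Section 5.4]{DGKN} how large a point group must be for a given $(d,0)$-tight multigraph to have a rigid gain map. The following examples, which are not needed later, show that one finite group can serve for all of these multigraphs.

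\begin{example}
The group of signed permutation matrices is full. Indeed, suppose that $\langle M,\gamma\rangle$ is constant on this group, and take a permutation matrix with a $1$ in position $(i,j)$. Changing the sign of that entry shows that $M_{ij}=0$.

More generally, let $d\geq2$ and let $\Gamma\leq O(d)$ act irreducibly on $\C^d$. Burnside's theorem states that such a group spans the space of all $d\times d$ matrices. If $\langle M,\cdot\rangle$ is constant on $\Gamma$, then $\langle\gamma^{\top}M-M,\delta\rangle=0$ for all $\gamma,\delta\in\Gamma$, and so $\gamma^{\top}M=M$. The columns of $M$ are thus fixed by $\Gamma$, and they vanish by irreducibility. Hence $\Gamma$ is full. In $\R^3$, for example, the twelve rotations of a regular tetrahedron suffice.
\end{example}

\subsection{Groups containing translations}

The case $k=d$ of the next theorem is Whiteley's result \cite{Whiteley}, in the form of \cite[Theorem~5.1]{DGKN}. The case $k=0$ contains \cite[Theorems 5.2 and 5.3]{DGKN}, which assume in addition that $G$ has a spanning $(d,d)$-tight subgraph, or that $-I\in\Gamma$.

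\begin{theorem}\label{t:trans}
Let $\Gamma\leq\Iso(\R^d)$ contain the translations by $d$ linearly independent vectors. Let $W$ be the space of vectors fixed by $\gamma_\ell$ for all $\gamma\in\Gamma$, and let $k=\dim W$. Then every $(d,k)$-tight multigraph has a rigid gain map $\phi:E\to\Gamma$.
\end{theorem}

\begin{proof}
Take any placement $p$. Let $F$ be connected, let $u\in K_p(F)$, and let $e\in F$. If $\gamma\in\Gamma$ and $\tau\in\Gamma$ is the translation by $z$, then
\[
0=r_{e,\gamma}(u)-r_{e,\tau\gamma}(u)=z\cdot(a-\gamma_\ell b).
\]
These vectors $z$ span $\R^d$, so $a=\gamma_\ell b$ for all $\gamma\in\Gamma$. That is, $a=b\in W$. Hence $u$ is constant with value in $W$, and $\dim K_p(F)\leq k$. The constant maps $V\to W$ form a $k$-dimensional space of trivial flexes, so the result follows from Lemma~\ref{l:select}.
\end{proof}

\section{Rotation and reflection groups in the plane}\label{sec:rot}

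A non-trivial subgroup of $O(2)$ either consists of rotations, or is generated by one reflection, or contains both a reflection and a non-trivial rotation. We treat the first two types here and the third in Section~\ref{sec:dih}. Infinite groups are allowed throughout.

\subsection{Rotation groups of order at least 3}

We begin with \cite[Theorem 3.5]{DGKN}. The calculation is that of Theorem~\ref{t:full}, written with complex numbers.

\begin{theorem}\label{t:rot}
Let $\Gamma\leq SO(2)$ with $|\Gamma|\geq3$. Then every $(2,1)$-tight multigraph has a rigid gain map $\phi:E\to\Gamma$.
\end{theorem}

\begin{proof}
Identify $\R^2$ with $\C$, and choose $p$ so that the moduli $|p(v)|$ are non-zero and distinct. Let $F$ be connected, let $u\in K_p(F)$, and let $e=(v,w)\in F$. Writing $a=\alpha x$ and $b=\beta y$, we have
\[
r_{e,\gamma}(u)=|x|^2\re\alpha+|y|^2\re\beta-\re\bigl(\gamma\,\bar xy(\bar\alpha+\beta)\bigr).
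\]
This real-affine function of $\gamma\in\C$ vanishes at three points of a circle, so it vanishes identically. Hence $\beta=-\bar\alpha$ and $(|x|^2-|y|^2)\re\alpha=0$. If $v\neq w$ this gives $\re\alpha=0$, and if $v=w$ the same follows from $\alpha=\beta=-\bar\alpha$. So $\alpha=\beta$ is purely imaginary. As $F$ is connected, $u$ is a real multiple of $ip$ on $V(F)$, and $\dim K_p(F)\leq1$. Every non-zero placement $p$ has the non-zero trivial flex $ip$, so Lemma~\ref{l:select} gives the result.
\end{proof}

\subsection{Groups of order 2}

With only two gains available, three parallel edges must be excluded. We now recover \cite[Theorem 3.8]{DGKN}.

\begin{theorem}\label{t:two}
Let $\Gamma\leq O(2)$ with $|\Gamma|=2$. Then every $(2,1)$-tight multigraph without three parallel edges has a rigid gain map $\phi:E\to\Gamma$.
\end{theorem}

\begin{proof}
In suitable orthonormal coordinates $\Gamma=\{I,\tau\}$, where $\tau$ is $\diag(1,-1)$ or $-I$. Every non-zero placement has a non-zero trivial flex, namely the constant $(1,0)$ or $Jp$ respectively. So it suffices to verify \eqref{eq:count} for each connected $F$. The two equations of an edge are
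\begin{equation}\label{eq:two}
(x-y)\cdot(a-b)=0,\qquad (x-\tau y)\cdot(a-\tau b)=0.
\end{equation}
If $x,y,\tau y$ are not collinear, then \eqref{eq:two} and $b=0$ force $a=0$.

Let $H$ be a spanning tree of $(V(F),F)$, and place the vertices at the points $(1,1),(2,1),(3,1),\dots$. The line through $(j,1)$ and $\tau(j,1)$ contains no other point of this list. So if $u\in K_p(F)$ vanishes at one vertex then, moving along $H$, it vanishes everywhere. Hence $\dim K_p(F)\leq2$. If the ends of every edge of $F$ are adjacent in $H$, then $|F|\leq2(|V(F)|-1)$ and \eqref{eq:count} holds.

Otherwise some $e=(v,w)\in F$ is a loop or has ends that are not adjacent in $H$. Move $v$ to $(0,1)$ and, if $w\neq v$, move $w$ to $(0,2)$. The non-collinearity above still holds in both directions along every edge of $H$, so $u\in K_p(F)$ is still determined by $a=u(v)$. For the edge $e$, the second equation in \eqref{eq:two} gives $a_2+b_2=0$. We also have $a_2=b_2$, by the first equation if $v\neq w$ and trivially if $v=w$. Thus $a_2=0$ and $\dim K_p(F)\leq1$, which gives \eqref{eq:count}.
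\end{proof}

\section{Dihedral groups in the plane}\label{sec:dih}

It remains to consider the groups $\Gamma\leq O(2)$ that contain a reflection and a non-trivial rotation, which we call \emph{dihedral}. These are the groups with $k(\Gamma)=0$ in the notation of \cite{DGKN}. Their rotations and their reflections are in bijection, so $|\Gamma|=4$ or $|\Gamma|\geq6$.

\subsection{Groups of order at least 6}

Here \cite[Theorem 4.4]{DGKN} turns out to be a special case of Theorem~\ref{t:full}.

\begin{theorem}\label{t:dih}
Let $\Gamma\leq O(2)$ be dihedral with $|\Gamma|\geq6$. Then every $(2,0)$-tight multigraph has a rigid gain map $\phi:E\to\Gamma$.
\end{theorem}

\begin{proof}
The rotations and the reflections of $O(2)$ form circles in two complementary $2$-dimensional subspaces of $\R^{2\times2}$. The group $\Gamma$ contains at least three points of each circle. An affine function that vanishes on $\Gamma$ therefore vanishes on both subspaces, and hence everywhere. So $\Gamma$ is full and Theorem~\ref{t:full} applies.
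\end{proof}

\subsection{Groups of order 4}

We finish with \cite[Theorem 4.7]{DGKN}.

\begin{theorem}\label{t:four}
Let $\Gamma\leq O(2)$ be dihedral with $|\Gamma|=4$. Then every $(2,0)$-tight multigraph without four parallel edges has a rigid gain map $\phi:E\to\Gamma$.
\end{theorem}

\begin{proof}
In suitable orthonormal coordinates $\Gamma$ consists of the four matrices $\diag(\pm1,\pm1)$. By \eqref{eq:affine}, the equations of an edge $e=(v,w)$ are equivalent to
\[
a_1y_1+x_1b_1=0,\qquad a_2y_2+x_2b_2=0,\qquad x\cdot a+y\cdot b=0.
\]
We use placements whose coordinates are all positive, and define $t(v)\in\R^2$ by $u(v)_i=t_i(v)p(v)_i$. The equations become
\begin{equation}\label{eq:four}
t(w)=-t(v),\qquad t_1(v)(x_1^2-y_1^2)+t_2(v)(x_2^2-y_2^2)=0.
\end{equation}
Let $F$ be connected. By the first equation, $u\in K_p(F)$ is determined by the value of $t$ at any one vertex.

If $F$ has a loop at $v$, then $t(v)=0$ and so $K_p(F)=\{0\}$. Suppose that $F$ has no loops, choose $(v,w)\in F$, and put $p(v)=(1,1)$ and $p(w)=(2,1)$. Then \eqref{eq:four} gives $t_1(v)=0$, so $\dim K_p(F)\leq1$. If $|V(F)|=2$, then $|F|\leq3$ and \eqref{eq:count} holds. If $|V(F)|\geq3$, we may choose the edge and its orientation so that $v$ has a second neighbour $w'$ in $F$. Putting $p(w')=(1,2)$ then gives $t_2(v)=0$ as well, so $K_p(F)=\{0\}$. Thus \eqref{eq:count} holds in every case, and Lemma~\ref{l:select} completes the proof.
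\end{proof}

\begin{thebibliography}{99}

\bibitem{BS}
C.~S. Borcea and I.~Streinu.
Minimally rigid periodic graphs.
\emph{Bull. Lond. Math. Soc.} 43 (2011), 1093--1103.

\bibitem{DGKN}
S.~Dewar, G.~Grasegger, E.~Kastis and A.~Nixon.
Quotient graphs of symmetrically rigid frameworks.
\emph{Doc. Math.} 29 (2024), 561--595. arXiv:2202.09165.

\bibitem{FS}
Z.~Fekete and L.~Szeg\H{o}.
A note on $[k,l]$-sparse graphs.
In \emph{Graph Theory in Paris}, Birkh\"auser, 2006, 169--177.

\bibitem{JKT}
T.~Jord\'an, V.~E. Kaszanitzky and S.~Tanigawa.
Gain-sparsity and symmetry-forced rigidity in the plane.
\emph{Discrete Comput. Geom.} 55 (2016), 314--372.

\bibitem{Laman}
G.~Laman.
On graphs and rigidity of plane skeletal structures.
\emph{J. Engrg. Math.} 4 (1970), 331--340.

\bibitem{Lovasz}
L.~Lov\'asz.
Flats in matroids and geometric graphs.
In \emph{Combinatorial Surveys}, Academic Press, 1977, 45--86.

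\bibitem{LY}
L.~Lov\'asz and Y.~Yemini.
On generic rigidity in the plane.
\emph{SIAM J. Algebraic Discrete Methods} 3 (1982), 91--98.

\bibitem{MT}
J.~Malestein and L.~Theran.
Frameworks with forced symmetry I: reflections and rotations.
\emph{Discrete Comput. Geom.} 54 (2015), 339--367.

\bibitem{PG}
H.~Pollaczek-Geiringer.
\"Uber die Gliederung ebener Fachwerke.
\emph{Z. Angew. Math. Mech.} 7 (1927), 58--72.

\bibitem{Rado}
R.~Rado.
A theorem on independence relations.
\emph{Quart. J. Math. Oxford Ser.} 13 (1942), 83--89.

\bibitem{SW}
B.~Schulze and W.~Whiteley.
The orbit rigidity matrix of a symmetric framework.
\emph{Discrete Comput. Geom.} 46 (2011), 561--598.

\bibitem{Tanigawa}
S.~Tanigawa.
Matroids of gain graphs in applied discrete geometry.
\emph{Trans. Amer. Math. Soc.} 367 (2015), 8597--8641.

\bibitem{Welsh}
D.~J.~A. Welsh.
Generalized versions of Hall's theorem.
\emph{J. Combin. Theory Ser. B} 10 (1971), 95--101.

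\bibitem{Whiteley}
W.~Whiteley.
The union of matroids and the rigidity of frameworks.
\emph{SIAM J. Discrete Math.} 1 (1988), 237--255.

\end{thebibliography}

\end{document}
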